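# On the spectral synthesis and its defect for Dirac and Sturm–Liouville operators with non-regular boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spectral synthesis for Dirac and Sturm–Liouville operators on a finite interval with arbitrary two-point boundary conditions. Completeness of the root vectors implies synthesis, except for one explicit family of boundary conditions. In this family synthesis can fail, even for $-d^2/dx^2$.

For a Dirac operator with integrable potential we determine, to within 2, the largest codimension of the span of root vectors in an invariant subspace. The answer is given in terms of the characteristic determinant. For smooth potentials satisfying the completeness conditions of Lunyov and Malamud we compute this codimension exactly, and every finite value occurs. For Sturm–Liouville operators with $q\in L^p$, $p>1$, we obtain a criterion of spectral synthesis.

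## 1. Introduction

Consider the Dirac system
$$-iB^{-1}y'+Q(x)y=\lambda y,\qquad y=\operatorname{col}(y_1,y_2),\quad x\in[0,1],\tag{1.1}$$
where
$$B=\operatorname{diag}(-1,1),\qquad Q=\begin{pmatrix}0&Q_{12}\\Q_{21}&0\end{pmatrix}\in L^1([0,1];\mathbb C^{2\times2}),$$
with the boundary conditions
$$U(y):=U_0y(0)+U_1y(1)=0,\qquad U_0,U_1\in\mathbb C^{2\times2},\quad \operatorname{rank}(U_0\ U_1)=2.\tag{1.2}$$
Let $L$ be the operator of this boundary value problem (BVP) in $L^2([0,1];\mathbb C^2)$. Let $J_{jk}$ be the minor of $(U_0\ U_1)$ formed by columns $j$ and $k$, and let $\Phi(x,\lambda)$ be the fundamental matrix with $\Phi(0,\lambda)=I$. The eigenvalues of $L$ are the zeros of the characteristic determinant
$$\Delta(\lambda)=\det\bigl(U_0+U_1\Phi(1,\lambda)\bigr).$$
We always assume $\Delta\not\equiv0$. For $Q=0$ the determinant becomes
$$\Delta_0(\lambda)=J_{12}+J_{34}+J_{32}e^{-i\lambda}+J_{14}e^{i\lambda}.$$

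An operator is called *complete* if its root vectors are complete. For regular conditions ($J_{32}J_{14}\ne0$), completeness of $L$ was proved by Marchenko [16] and, for integrable $Q$, by Malamud and Oridoroga [15]. For non-regular conditions it depends on the potential; see [15, 9, 13]. Lunyov and Malamud [12] expanded $\Delta$ in powers of $1/\lambda$ as $\operatorname{Im}\lambda\to\pm\infty$. The coefficients $c_j^\pm$ are explicit polynomials in the boundary values of $Q$ and its derivatives. They obtained the following result.

**Theorem 1.1** ([12, Theorem 5.1]). *Let $Q_{12},Q_{21}\in W_1^n[0,1]$. Then $L$ is complete provided that*
$$|J_{32}|+|c_1^+|+\dots+|c_n^+|\ne0,\qquad |J_{14}|+|c_1^-|+\dots+|c_n^-|\ne0.\tag{1.3}$$

Completeness alone does not say that a function can be recovered from its own root vector expansion. Let $A$ be an operator with compact resolvent. Call a closed subspace $\mathfrak M$ *invariant* if the resolvent preserves it, and let $\mathfrak M_0$ be the closed span of the root vectors lying in $\mathfrak M$. We define the *defect* of $A$ by
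$$d(A):=\sup_{\mathfrak M}\dim(\mathfrak M/\mathfrak M_0).$$
The operator *admits spectral synthesis* if $d(A)=0$. By a theorem of Markus [17], this means that every vector lies in the closed span of the terms of its expansion. It is necessary for the existence of any linear summation method.

The first complete compact operator without synthesis is due to Hamburger [5]. Baranov, Belov and Borichev [1] constructed non-hereditarily complete systems of exponentials. Counterexamples among rank one perturbations of selfadjoint operators were built in [2, 3].

For the operator $L$, synthesis is known in two cases. One is that of regular conditions, where there is a Riesz basis with parentheses [20, 10]. The other is that of complete dissipative operators [8]. For systems with a non-real ratio of weights there are complete problems with incomplete adjoint [11]. We are not aware of an earlier Dirac or Sturm–Liouville BVP that is complete together with its adjoint and does not admit synthesis. In fact there are very simple ones.

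**Example 1.2.** Consider $-d^2/dx^2$ with the conditions $y(0)=y(1)$ and $y'(0)+y'(1)=ay(0)$, where $a\ne0$. Its eigenvalues $(\pi n)^2$, $n\ge1$, are simple. The operator and its adjoint are complete [16, Theorem 1.3.1]. Put
$$u_n(x)=\cos\pi nx+\frac{a}{2\pi n}\sin\pi nx .$$
For even $n$ this is an eigenfunction, and for odd $n$ it is an eigenfunction of the transposed problem. Hence $\mathfrak M=\{f:\int_0^1fu_n\,dx=0\text{ for odd }n\}$ is invariant. Its root vectors are the multiples of $u_n$ with even $n$, and they have zero mean. However, $\mathfrak M$ contains $1+\frac a2(x-\frac12)$, whose mean is one.

We call conditions (1.2) *totally degenerate* if $\Delta_0\equiv0$. These are exactly the conditions equivalent to
$$\alpha_1y_1(0)+\alpha_2y_2(1)=0,\qquad \alpha_1y_1(1)+\alpha_2y_2(0)=0,\qquad(\alpha_1,\alpha_2)\ne(0,0).\tag{1.4}$$
Let $\mathcal E$ be the space of entire functions $F$ such that $\Delta F$ has exponential type at most 1 and
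$$\int_{\mathbb R}\frac{|\Delta(x)F(x)|}{1+|x|}\,dx<\infty .$$
Put $\delta(L):=\dim\mathcal E$. If this number is finite, it equals the number of integers $j\ge0$ with $\int_{|x|>1}|\Delta(x)||x|^{j-1}dx<\infty$ (Lemma 3.2). Our general result is as follows.

**Theorem 1.3.** *Let $Q\in L^1$ and let $L$ be complete.*

*(i) If the boundary conditions are not totally degenerate, then $\delta(L)=0$ and $L$ admits spectral synthesis.*

*(ii) In all cases $\delta(L)-2\le d(L)\le\delta(L)$.*

*(iii) The operator $L\oplus L$ admits spectral synthesis if and only if $\delta(L)=0$.*

For smooth potentials the defect is governed by the function
$$P(x)=-\alpha_1^2Q_{12}(x)+\alpha_2^2Q_{21}(1-x)$$
from [12]. Let $m$ be the least $j\ge0$ with $|P^{(j)}(0)|+|P^{(j)}(1)|\ne0$. Put $m=\infty$ if there is no such $j$.

**Theorem 1.4.** *Let the boundary conditions be (1.4).*

*(i) Under the assumptions of Theorem 1.1, $d(L)=m+1$.*

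*(ii) If $Q\in C^\infty[0,1]$ and $L$ is complete, then $m\le d(L)\le m+1$. In particular, $d(L)=\infty$ if $P$ is flat at both endpoints.*

Thus *an operator covered by Theorem 1.1 admits spectral synthesis if and only if $\Delta_0\not\equiv0$.* For instance, the conditions $y_1(0)=y_1(1)=0$ with $Q_{12}=x^m(1-x)^m$ and $Q_{21}=0$ give a complete operator with complete adjoint and defect $m+1$. Infinite defect occurs as well (Example 6.2). On the other hand, a sufficiently singular potential can restore synthesis (Example 6.1).

Next, let $S$ be the operator $-y''+qy$ in $L^2[0,1]$, with complex $q\in L^1[0,1]$ and two linearly independent two-point conditions. We assume that its resolvent set is nonempty. The exceptional conditions are now
$$y(0)=\theta y(1),\qquad y'(0)+\theta y'(1)=ay(0),\qquad\theta=\pm1,\ a\in\mathbb C.\tag{1.5}$$
For $a\ne0$ the operator is always complete [16]. For $a=0$, sufficient conditions of completeness were found by Malamud [14]; the potential $q(x)=x$ satisfies them.

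**Theorem 1.5.** *Let $S$ be complete.*

*(i) If the conditions are not equivalent to (1.5), then $S$ admits spectral synthesis.*

*(ii) If they are (1.5) with $a\ne0$, then $d(S)=1$.*

*(iii) If they are (1.5) with $a=0$, and $q\in L^p$ for some $p>1$, then $d(S)\ge1$.*

*In particular, for $q\in L^p$, $p>1$, a complete operator $S$ admits spectral synthesis if and only if its boundary conditions are not equivalent to (1.5).*

We do not close the gaps in Theorems 1.3(ii) and 1.4(ii), and we do not cover $p=1$ in Theorem 1.5(iii). Systems with unequal weights are not treated.

The plan is as follows. In Section 2 we reduce $L$ to differentiation with nonlocal conditions. Section 3 contains the upper bound for the defect. In Section 4 we prove factorization results for entire functions, and in Section 5 we use them to construct invariant subspaces with positive defect. Sections 6 and 7 contain the proofs of Theorems 1.4 and 1.5.

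## 2. Preliminaries

For $s\in\mathbb R$ let $\mathcal B_s$ be the set of entire functions $G$ of exponential type at most 1 with $\int_{\mathbb R}|G(x)|(1+|x|)^sdx<\infty$. Thus $\mathcal E=\{F\text{ entire}:\Delta F\in\mathcal B_{-1}\}$. We say that $G$ has *maximal type* if $\limsup|y|^{-1}\log|G(iy)|=1$ both as $y\to+\infty$ and as $y\to-\infty$.

Let $PW$ be the space of entire functions of type at most $1/2$ that lie in $L^2(\mathbb R)$. Put $G^*(z)=\max_{|\zeta-z|\le1}|G(\zeta)|$. We use the following standard facts [7].

- In the definitions of $\mathcal B_s$ and $PW$, the real axis may be replaced by any horizontal line.
- If $G\in\mathcal B_s$, then $|G(z)|\le C(1+|z|)^{-s}e^{|\operatorname{Im}z|}$ and $\int_{\mathbb R}G^*(x)(1+|x|)^sdx<\infty$.
- A function of zero type that is integrable with a power weight on a horizontal line is a polynomial.
- Functions from $\mathcal B_s$, and their entire quotients, belong to the Cartwright class. Indicators add under multiplication in this class.
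- If $G\in\mathcal B_s$ has maximal type, it has $(2/\pi+o(1))r$ zeros in $|z|<r$. Every nonzero function in $PW$ has infinitely many zeros.

Let $A$ have compact resolvent $R(\lambda)=(A-\lambda)^{-1}$. Fix a regular point $\lambda_*$ and put $T=R(\lambda_*)$. For a vector $f$ and a bounded linear functional $g$, set
$$\varphi_{f,g}(\lambda)=\langle R(\lambda)f,g\rangle,\qquad F_{f,g}(\lambda)=\langle f,g\rangle+(\lambda-\lambda_*)\varphi_{f,g}(\lambda).$$
Near $\lambda_*$ we have
$$F_{f,g}(\lambda)=\sum_{j\ge0}(\lambda-\lambda_*)^j\langle T^jf,g\rangle.\tag{2.1}$$

If $\mathfrak M$ is invariant and $f\in\mathfrak M$, the principal parts of $R(\lambda)f$ have coefficients in $\mathfrak M_0$. So $\varphi_{f,g}$ is entire whenever $g$ annihilates $\mathfrak M_0$. For the same reason, the operator $\widetilde T$ induced by $T$ on $\mathfrak M/\mathfrak M_0$ has no nonzero spectrum.

**Lemma 2.1.** *Let $\langle f,g\rangle=0$, and let $\varphi_{f,g}$ have finitely many poles. Let $N\ge1$ be an integer. If $\varphi_{f,g}$ is not $O(|\lambda|^{N-3})$ at infinity, then $d(A)\ge N$.*

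*Proof.* Let $\mathcal P$ be the Riesz projection for these poles, and put $f_0=f-\mathcal Pf$. Then $\varphi_{f_0,g}$ is entire. Moreover,
$$\varphi_{\mathcal Pf,g}(\lambda)=-\langle\mathcal Pf,g\rangle\lambda^{-1}+O(\lambda^{-2})=\langle f_0,g\rangle\lambda^{-1}+O(\lambda^{-2}).$$
Hence $F_{f_0,g}=(\lambda-\lambda_*)\varphi_{f,g}+O(1/\lambda)$.

Let $\mathfrak M$ be the closed span of the vectors $T^jf_0$, $j\ge0$. By the resolvent identity all functions $\varphi_{T^jf_0,g}$ are entire. So $g$ annihilates every Riesz projection of $\mathfrak M$, and therefore annihilates $\mathfrak M_0$.

If $\dim\mathfrak M/\mathfrak M_0\le N-1$, then $\widetilde T^{N-1}=0$. By (2.1), $F_{f_0,g}$ is a polynomial of degree at most $N-2$, and it is zero if $N=1$. Hence $\varphi_{f,g}=O(|\lambda|^{N-3})$, a contradiction. ∎

For use in Section 7, **in Sections 2–5 we allow $U(y)$ to contain an extra term $\int_0^1W(x)y(x)\,dx$ with $W\in L^2$.** In that case $\Delta=\det U(\Phi)$, and $\Delta_0$ is still defined by $U_0$ and $U_1$. Put $I=[-\frac12,\frac12]$.

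**Lemma 2.2.** *The operator $L$ is similar to the operator $Aw=-iw'$ in $L^2(I;\mathbb C^2)$ with domain*
$$\Bigl\{w\in W_2^1(I;\mathbb C^2):\int_Id\mu\,w=0\Bigr\},\qquad d\mu=\mu_-\delta_{-1/2}+\mu_+\delta_{1/2}+k(t)\,dt,$$
*where $k\in L^1(I;\mathbb C^{2\times2})$ and $\operatorname{rank}(\mu_-\ \mu_+)=2$. The matrices*
$$M(\lambda)=\int_Ie^{i\lambda t}d\mu(t),\qquad M_0(\lambda)=\mu_-e^{-i\lambda/2}+\mu_+e^{i\lambda/2}$$
*satisfy $\det M=\Delta$ and $\det M_0=\Delta_0$.*

*Proof.* By [10, Theorem 2.5 and Lemmas 2.1–2.3], the solutions of (1.1) with initial values $\operatorname{col}(1,\pm1)$ equal $(I+K^\pm)\operatorname{col}(e^{-i\lambda x},\pm e^{i\lambda x})$. Here $K^\pm$ are triangular integral operators. Their kernels are limits of continuous kernels in both norms $\sup_x\int|K|\,dt$ and $\sup_t\int|K|\,dx$. Such operators are compact and quasinilpotent in $L^2$, and $K^\pm(x,\cdot)\in L^1$ for every $x$.

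Apply this result on $[\frac12,1]$. Apply it also on $[0,\frac12]$, after reflecting the interval and interchanging the components. We obtain an operator
$$(\mathcal Tw)(x)=\begin{pmatrix}w_1(\frac12-x)\\w_2(x-\frac12)\end{pmatrix}+\int_{|t|<|x-1/2|}K(x,t)w(t)\,dt$$
such that
$$\mathcal T(e^{i\lambda t}c)=\Phi(x,\lambda)\Phi(\tfrac12,\lambda)^{-1}c,\qquad c\in\mathbb C^2 .$$
Fold both intervals onto $[0,\frac12]$. Then $\mathcal T$ becomes a permutation of coordinates plus a triangular operator of the same kind, so it is boundedly invertible.

On exponentials, $\mathcal T$ intertwines $-i\,d/dt$ with the maximal operator of (1.1), and $U(\mathcal Tw)=\int d\mu\,w$. By density both relations hold on $W_2^1$. The two maximal operators are surjective and have two-dimensional kernels, so $\mathcal T$ maps one maximal domain onto the other.

The columns of $\mu_\pm$ are those of $U_0$ and $U_1$, permuted. Since $\det\Phi=1$, the formulas for the determinants follow. ∎

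If $\det M_0\equiv0$, then $\mu_-$ and $\mu_+$ have rank one and different ranges. They must then have a common kernel. This is the description (1.4).

From now on we work with $A$, and $\langle f,g\rangle=\int_If^{\mathsf T}g\,dt$. Put
$$V_\lambda f(t)=i\int_{-1/2}^te^{i\lambda(t-s)}f(s)\,ds,\qquad p_f(\lambda)=\int_Id\mu\,V_\lambda f,\qquad\widetilde g(\lambda)=\int_Ie^{i\lambda t}g(t)\,dt.$$
Then
$$R(\lambda)f=V_\lambda f-e^{i\lambda t}M(\lambda)^{-1}p_f(\lambda).\tag{2.2}$$
For $\operatorname{Im}\lambda\ge0$ the operators $V_\lambda$ and $f\mapsto p_f(\lambda)$ are uniformly bounded. For $\operatorname{Im}\lambda\le0$ one can integrate from the right endpoint instead. Therefore
$$\|\Delta(\lambda)R(\lambda)\|\le Ce^{|\operatorname{Im}\lambda|}.\tag{2.3}$$

On each horizontal line, $M$ is bounded and $M-M_0\to0$ at infinity. By the Plancherel theorem and the Minkowski inequality, $\widetilde g$ and $p_f$ are square integrable there.

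## 3. Upper bound for the defect

Fix a line $\Gamma=\mathbb R+i\eta$ with $\eta>0$ so large that $\|M_0\|\ge c>0$ on $\Gamma$. If $\Delta_0\not\equiv0$, we also require $|\Delta_0|\ge c$ on $\Gamma$. A set $E\subset\Gamma$ is called *thin* if $\int_E|d\lambda|/|\lambda|<\infty$.

For $\operatorname{Im}\lambda>0$, the function $V_\lambda f$ is the restriction to $I$ of the resolvent of $-i\,d/dt$ on the whole line. Thus (2.2) gives
$$\varphi_{f,g}=\mathcal C_h-\widetilde g^{\,\mathsf T}M^{-1}p_f,\qquad\mathcal C_h(\lambda)=\int_{\mathbb R}\frac{h(\xi)\,d\xi}{\xi-\lambda}.\tag{3.1}$$
Here $h(\xi)=\frac1{2\pi}\widetilde f(-\xi)^{\mathsf T}\widetilde g(\xi)$ is integrable and $\int h=\langle f,g\rangle$. The function $\mathcal C_h$ lies in $L^2(\Gamma)$ and tends to zero on $\Gamma$.

**Lemma 3.1.** *For $h\in L^1(\mathbb R)$ and $\varepsilon>0$, the set $\{\lambda\in\Gamma:|\lambda\mathcal C_h(\lambda)+\int h|>\varepsilon\}$ is thin.*

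*Proof.* The expression under the modulus equals $\int\xi h(\xi)(\xi-\lambda)^{-1}d\xi$. Let $2^n\le|\lambda|<2^{n+1}$. The integral over $|\xi|>2^{n+2}$ tends to zero uniformly as $n\to\infty$.

By Kolmogorov's weak type inequality, the remaining integral exceeds $\varepsilon/2$ only on a set of length at most $C\varepsilon^{-1}\int_{|\xi|\le2^{n+2}}|\xi h|\,d\xi$. Multiplying by $2^{-n}$ and summing over $n$ gives at most $C\varepsilon^{-1}\|h\|_1$. ∎

**Lemma 3.2.** *If $\delta=\delta(L)<\infty$, then $\mathcal E$ is the space of polynomials of degree less than $\delta$.*

*Proof.* The space $\mathcal E$ is closed under dividing out zeros. So a nonzero $F\in\mathcal E$ has fewer than $\delta$ zeros. Being of Cartwright class, it is a polynomial times $e^{i\tau\lambda}$ with real $\tau$, and $e^{i\tau\lambda}\in\mathcal E$.

For $0\le s\le1$ we have $|\Delta e^{is\tau\lambda}|=|\Delta|^{1-s}|\Delta e^{i\tau\lambda}|^s$, so $e^{is\tau\lambda}\in\mathcal E$. Since $\mathcal E$ is finite-dimensional, $\tau=0$. Comparing dimensions finishes the proof. ∎

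The next result does not assume completeness. For the earlier bounds on the defect in other settings, see [17, 1, 3].

**Proposition 3.3.** *One has $d(L)\le\delta(L)$. If $\delta(L)=0$, then also $d(L\oplus L)=0$.*

*Proof.* Assume $\delta<\infty$, and let $\mathfrak M$ be invariant.

*Step 1: $\widetilde T^{\delta}=0$.* Let $f\in\mathfrak M$, and let $g$ annihilate $\mathfrak M_0$. Then $\varphi=\varphi_{f,g}$ is entire. By (3.1),
$$\Delta\varphi=\Delta\mathcal C_h+H,\qquad H\in L^1(\Gamma).$$
Together with (2.3) this gives $\varphi\in\mathcal E$. So $\varphi$ is a polynomial.

The polynomial $F=\langle f,g\rangle+\lambda\varphi$ satisfies
$$\Delta F=\Delta\cdot\Bigl(\lambda\mathcal C_h+\int h\Bigr)+\lambda H.$$
Suppose $F\not\equiv0$, and let $E\subset\Gamma$ be the set where $|\lambda\mathcal C_h+\int h|>|F|/2$. Outside $E$ we have $|\Delta F/\lambda|\le2|H|$. If $F$ is constant, then $E$ is thin by Lemma 3.1. Otherwise $E$ is bounded, because $\mathcal C_h\to0$.

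Since $\Delta$ is bounded on $\Gamma$, in both cases $F\in\mathcal E$. Hence $F_{f,g}=F-\lambda_*\varphi\in\mathcal E$. By (2.1) and Lemma 3.2, $\langle T^\delta f,g\rangle=0$.

The same argument applies to $A\oplus A$, where $\varphi$ is a sum of two expressions of the form (3.1). This proves the second assertion.

*Step 2: $\dim\ker\widetilde T\le1$.* Otherwise there are $f_1,f_2\in\mathfrak M$ with $Tf_i\in\mathfrak M_0$, and functionals $g_1,g_2$ annihilating $\mathfrak M_0$ with $\langle f_i,g_j\rangle=\delta_{ij}$. Then $R(\lambda)f_i\in\mathfrak M_0$, so $\varphi_{f_i,g_j}=0$. By (3.1) and Lemma 3.1, the matrix
$$X(\lambda)=\bigl(\lambda\,\widetilde g_j^{\,\mathsf T}M^{-1}p_{f_i}\bigr)_{i,j=1}^2$$
is within $1/4$ of $-I$ outside a thin set.

On the other hand, the smaller singular value of $M^{-1}$ equals $1/\|M\|$, which is bounded for large $\lambda\in\Gamma$. Thus $X(\lambda)$ is within $|\lambda|H_1(\lambda)$ of a matrix of rank at most one, where $H_1\in L^1(\Gamma)$. The set where $|\lambda|H_1>1/4$ is thin. Since $\Gamma$ itself is not thin, we get a contradiction.

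Steps 1 and 2 give $\dim\mathfrak M/\mathfrak M_0\le\delta$. ∎

**Proposition 3.4.** *If $L$ is complete, then $\Delta$ has maximal type. If $\Delta$ has maximal type, then every $F\in\mathcal E$ has zero type. If in addition $\Delta_0\not\equiv0$, then $\delta(L)=0$.*

*Proof.* Let $\tau=\limsup_{y\to+\infty}y^{-1}\log|\Delta(iy)|$. If $f$ is a finite sum of root vectors, then $R(\lambda)f$ is rational. So (2.3) and the Phragmén–Lindelöf principle give
$$\|\Delta(iy)R(iy)f\|\le Ce^{\tau y}\|f\|,\qquad y>0.$$
By completeness this holds for all $f$. Along a sequence with $|\Delta(iy)|=e^{\tau y+o(y)}$ we therefore have $\|R(iy)\|\le e^{o(y)}$.

Choose a unit vector $c$ with $|M(iy)c|\le|\Delta(iy)|^{1/2}$. Put
$$w=e^{-yt}c,\qquad v=e^{i\lambda_*t}M(\lambda_*)^{-1}M(iy)c.$$
Then $w-v\in\operatorname{dom}A$ and $w=v+(iy-\lambda_*)R(iy)v$. Taking norms yields $e^{y/2-o(y)}\le e^{\tau y/2+o(y)}$. Hence $\tau=1$. The lower half-plane is treated in the same way.

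The second assertion follows from the additivity of indicators. If $\Delta_0\not\equiv0$, then $|\Delta|\ge c/2$ on $\Gamma$ near infinity. So any $F\in\mathcal E$ is a polynomial with $F/\lambda\in L^1(\Gamma)$, that is, $F=0$. ∎

## 4. Factorization of entire functions of exponential type

To construct invariant subspaces we must divide the spectrum into two balanced parts. Yulmukhametov [22] proved that the zeros of an entire function of exponential type can be split into two factors whose moduli agree up to a fixed power of $|z|$, outside an exceptional set. We need a specific value of this power, so we give a different construction. It uses Heine's formula for orthogonal polynomial ensembles and their particle–hole symmetry (cf. [4]).

**Lemma 4.1.** *Let $Z=(z_1,\dots,z_{2n})$ be points in the disc $|z|\le r$. There is a random set $X\subset\{1,\dots,2n\}$ of $n$ elements such that the function*
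$$\omega(z)=\prod_{j\in X}(z-z_j)\prod_{j\notin X}(z-z_j)^{-1}$$
*satisfies*
$$\mathbb E|\omega(z)|^{\pm1}\le1+\frac{2r}{\operatorname{dist}(z,Z)},\qquad z\notin Z.$$

*Proof.* By passing to a limit we may assume that the points are distinct. Put $\Pi(z)=\prod_j(z-z_j)$ and $\nu=\sum_j|\Pi'(z_j)|^{-1}\delta_{z_j}$. Give a set $X$ the weight
$$\pi(X)=\prod_{i\in X,\,j\notin X}|z_i-z_j|^{-1}=\prod_{i,j\in X,\ i<j}|z_i-z_j|^2\prod_{i\in X}|\Pi'(z_i)|^{-1}.$$
The first expression is invariant under taking complements. By the second expression and the Cauchy–Binet formula, $D_l=\sum_{|X|=l}\pi(X)$ is the Gram determinant of $1,z,\dots,z^{l-1}$ in $L^2(\nu)$. Hence $h_l=D_{l+1}/D_l$ is the squared norm of the monic orthogonal polynomial $p_l$.

Since $D_{n+1}=D_{n-1}$, we have $h_nh_{n-1}=1$. Also $h_n\le\|zp_{n-1}\|^2\le r^2h_{n-1}$. Therefore $h_n\le r$.

Choose $X$ with $|X|=n$ with probability $\pi(X)/D_n$. Compute $D_{n+1}$ for the measure $\nu+\delta_z$ in two ways: by the Cauchy–Binet formula, and as a rank one perturbation of a determinant. This gives
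$$\mathbb E\prod_{j\in X}|z-z_j|^2=h_n\sum_{l=0}^n\frac{|p_l(z)|^2}{h_l}=|p_n(z)|^2+h_n\max_{\deg p<n,\ \|p\|=1}|p(z)|^2.\tag{4.1}$$
For a polynomial $p=bz^n+\cdots$, partial fractions give
$$\left|\frac{p(z)^2}{\Pi(z)}\right|=\Bigl|b^2+\sum_j\frac{p(z_j)^2}{\Pi'(z_j)(z-z_j)}\Bigr|\le|b|^2+\frac{\|p\|^2}{\operatorname{dist}(z,Z)}.$$
Dividing (4.1) by $|\Pi(z)|$ now proves the estimate for $\omega$. The function $1/\omega$ has the same law. ∎

**Proposition 4.2.** *Let $G\in\mathcal B_s$ have maximal type, and let $\beta_1+\beta_2<2s-2$. Then $G=G_1G_2$, where $G_1,G_2$ are entire functions of type at most $1/2$ with infinitely many zeros, and*
$$\int_{\mathbb R}|G_j(x)|^2(1+|x|)^{\beta_j}dx<\infty,\qquad j=1,2.$$
*If $G$ is even, then $G_1$ and $G_2$ can be chosen even.*

*Proof.* Put $\kappa=2$ if $G$ is even, and $\kappa=1$ otherwise. Zeros are listed with multiplicity. If $\kappa=2$, each pair $\pm a$ is treated as one zero, and distances are measured to the nearer of the two points.

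*Step 1: random choices.* For $k\ge k_0$ the ring $2\cdot4^k<|z|<4^{k+1}$ contains at least $c4^k\ge 4$ zeros. For each such $k$, independently, make two choices:

- a radius $r_k$, uniformly in $[4^k,2\cdot4^k]$;
- two different entries $a_k,a_k'$ of the list of zeros in this ring, uniformly.

From the zeros in $r_k\le|z|<r_{k+1}$ remove $a_k$. Remove $a_k'$ as well if this is needed to leave an even number. Call the removed zeros *marked*, and denote the remaining ones by $Z_k$.

Given these choices, apply Lemma 4.1 to the points $a^\kappa$, $a\in Z_k$, independently for different $k$. Substituting $z^\kappa$ for the variable gives rational functions $\omega_k(z)$ with $\omega_k(\infty)=1$. The functions $\omega_k^*=\max(|\omega_k|,|\omega_k|^{-1})$ satisfy
$$\mathbb E'\omega_k^*(z)\le2+\frac{C4^k}{\operatorname{dist}(z,Z_k)},\tag{4.2}$$
where $\mathbb E'$ is the conditional expectation. For $\kappa=2$ we used $|z^2-a^2|\ge|a|\min_\pm|z\pm a|$.

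*Step 2: the product of the $\omega_k$.* Let $\xi_k$ be the supremum of $\log\omega_k^*$ over the union of the regions $|z|\le4^{k-1}$ and $|z|\ge4^{k+3}$. By (4.2) and subharmonicity, $\mathbb Ee^{\xi_k}\le C$. So $\xi_k=O(\log k)$ almost surely.

Replacing $\omega_k$ by $1/\omega_k$ does not change $\omega_k^*$. Making such replacements successively, we arrange that $\sum_{k\le l}\log|\omega_k(0)|=O(\log l)$. The Schwarz lemma for harmonic functions gives
$$\Bigl|\log\Bigl|\frac{\omega_k(z)}{\omega_k(0)}\Bigr|\Bigr|\le C\xi_k\frac{|z|}{4^k}\ \ \text{for }|z|\le4^{k-1},\qquad\bigl|\log|\omega_k(z)|\bigr|\le C\xi_k\frac{4^k}{|z|}\ \ \text{for }|z|\ge4^{k+3}.$$
Hence $\Omega_1=\prod_k\omega_k/\omega_k(0)$ converges. For $4^l\le|z|<4^{l+1}$ it satisfies
$$|\Omega_1(z)|^{\pm1}\le|z|^{o(1)}\prod_{k=l-2}^{l+1}\omega_k^*(z).$$

*Step 3: the marked zeros.* Let $\Pi$ be the monic polynomial formed by the zeros of $G$ in $|z|<r_{k_0}$. Put $\alpha=(\beta_2-\beta_1)/2$ and $\alpha'=\alpha-\deg\Pi$. Arrange the marked zeros $b_1,b_2,\dots$ by modulus. The gaps $\log|b_{j+1}/b_j|$ are bounded.

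We choose signs $\varepsilon_j$ so that the function
$$\Theta(t)=\kappa\sum_{|b_j|<t}\varepsilon_j\log\frac t{|b_j|}-\alpha'\log t,\qquad t\ge1,$$
is bounded. Fix an integer $N_0>|\alpha'|+1$. If $\Theta(|b_j|)\le0$, take $\varepsilon_j=1$, unless the previous signs sum to $N_0$, in which case take $\varepsilon_j=-1$. If $\Theta(|b_j|)>0$, act symmetrically.

The sums of signs stay in $[-N_0,N_0]$, so $\Theta$ is Lipschitz in $\log t$. If $\Theta$ keeps its sign for $2N_0$ consecutive steps, it then moves towards zero until the sign changes. Thus $\Theta$ is bounded.

Now put
$$\Omega=\Pi\,\Omega_1\prod_j\bigl(1-(z/b_j)^\kappa\bigr)^{\varepsilon_j}.$$
There are at most two marked zeros in each ring. So for $4^l\le|z|<4^{l+1}$ and large $l$,
$$\left|\frac{\Omega(z)}{|z|^\alpha}\right|^{\pm1}\le|z|^{o(1)}Y(z),\qquad Y(z):=\prod_{k=l-2}^{l+1}\Bigl[\omega_k^*(z)\prod_{\substack{b\text{ marked}\\\text{in ring }k}}\frac{|z|}{\operatorname{dist}(z,b)}\Bigr].\tag{4.3}$$
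The function $G\Omega$ is entire and has zeros of even order. Put $G_1=\sqrt{G\Omega}$ and $G_2=G/G_1$. For $\kappa=2$, take the root in the variable $z^2$. Each $G_j$ receives half of every $Z_k$, and $G_2^2=G/\Omega$.

*Step 4: estimates.* Jensen's formula gives $|G(z)|\le G^*(z)\prod_a\min(1,|z-a|)$, where the product is over all zeros. Together with (4.2) this yields
$$|G(z)|\,\mathbb E'Y(z)\le CG^*(z)\prod_{k=l-2}^{l+1}\frac{|z|}{1+\operatorname{dist}(z,Z_k)}\cdot\frac{|z|}{1+\operatorname{dist}(z,a_k)}\cdot\frac{|z|}{1+\operatorname{dist}(z,a_k')}.\tag{4.4}$$
In particular, the right side is at most $CG^*(z)|z|^{12}$. Integrate over the plane with the weight $e^{-|\operatorname{Im}z|}(1+|z|)^{-N}$, with $N$ large. By (4.3) and subharmonicity, $G_1$ and $G_2$ almost surely have type at most $1/2$.

Now let $z=x$ be real. For the index $k$ with $r_k\le|x|<r_{k+1}$, the factor containing $Z_k$ is at most $|x|$. The other factors containing $Z_k$ are at most $|x|/(1+\bigl||x|-r_j\bigr|)$, with distinct indices $j$. Each of these has mean $O(\log|x|)$.

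Suppose that $G^*(x)\ge|x|^{-N}$. By Jensen's formula, the disc $|z-x|\le t$ contains $O(t+\log|x|)$ zeros for $1\le t\le C|x|$. Therefore
$$\sum_{|a|\le C|x|}\frac1{1+|x-a|}=O(\log|x|).$$
So for each $k$ the product of the two factors containing $a_k$ and $a_k'$ has mean $O(\log^2|x|)$. Using independence, and the crude bound when $G^*(x)<|x|^{-N}$, we obtain
$$\mathbb E\,|G(x)|Y(x)\le CG^*(x)\,|x|\log^{11}|x|+C|x|^{12-N}.$$
Here $N$ is arbitrary. Hence, almost surely, $\int_{|x|>C}|G|Y|x|^{s-1-\varepsilon}dx<\infty$ for every $\varepsilon>0$. Since
$$\beta_1+\alpha=\beta_2-\alpha=\frac{\beta_1+\beta_2}2<s-1,$$
the assertion follows from (4.3). ∎

If a sum of two products is allowed, no power is lost.

**Lemma 4.3.** *Let $r\ge0$ be an integer and $G\in\mathcal B_r$. Then $G=E_1H_1+E_2H_2$, where $E_j$ and $H_j$ are entire, $z^rE_j\in PW$ and $H_j\in PW$.*

*Proof.* Take an entire function $K$ of type at most 1 that is nonnegative and rapidly decreasing on $\mathbb R$, and sufficiently large on $[-1,1]$. Put $W_\pm=K*\bigl[(1+|x|)^{\pm r}G^*\bigr]$. Then $W_+W_-\ge|G|^2$ on $\mathbb R$, and both $W_+$ and $(1+|x|)^{2r}W_-$ are integrable.

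The entire matrix function
$$\begin{pmatrix}W_-(z)&G(z)\\\overline{G(\bar z)}&W_+(z)\end{pmatrix}$$
has type at most 1 and is bounded and nonnegative on $\mathbb R$. By the matrix Fejér–Riesz–Akhiezer theorem [18], it equals $\mathbf E(x)\mathbf E(x)^*$ on $\mathbb R$, where $\mathbf E$ is entire of type at most $1/2$. Take $E_j=\mathbf E_{1j}$ and $H_j(z)=\overline{\mathbf E_{2j}(\bar z)}$. ∎

## 5. Lower bound for the defect of totally degenerate BVP

Let the conditions be totally degenerate. Make a constant change of coordinates in $\mathbb C^2$, taking $\alpha_1w_1+\alpha_2w_2$ as the new first coordinate. This multiplies $\Delta$ by a nonzero constant, which we ignore. After a row operation, the first column of $\mu$ becomes
$$d\nu=e_1\delta_{1/2}+e_2\delta_{-1/2}+k_1(t)\,dt,$$
where $e_1,e_2$ is the standard basis. For a scalar function $\phi\in L^2(I)$ put
$$M_1(\lambda)=\int_Ie^{i\lambda t}d\nu,\qquad\widehat\phi(\lambda)=\det\Bigl(\int_IV_\lambda\phi\,d\nu,\ M_1(\lambda)\Bigr).$$
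Let $f=(\phi,0)$ and $g=(0,\gamma)$. Then (2.2) and Cramer's rule give the key identity
$$\langle f,g\rangle=0,\qquad\varphi_{f,g}(\lambda)=\frac{\widehat\phi(\lambda)\,\widetilde\gamma(\lambda)}{\Delta(\lambda)}.\tag{5.1}$$
Here $\widetilde\gamma$ is an arbitrary element of $PW$. The map $\phi\mapsto\widehat\phi$ is a continuous analogue of the Bezoutian (cf. [19]). We show that its range is almost all of $PW$.

**Lemma 5.1.** *There is a nonzero polynomial $\Pi_0$ such that every function in $PW$ divisible by $\Pi_0$ has the form $\widehat\phi$.*

*Proof.* The determinant $\widehat\phi$ does not change if $V_\lambda\phi$ is replaced by another solution of $-iw'-\lambda w=\phi$. Arguing as for (2.3), we see that $\phi\mapsto\widehat\phi$ maps $L^2(I)$ boundedly into $PW$.

For $k_1=0$ this map is $\phi\mapsto i\int_Ie^{-i\lambda s}\phi(s)\,ds$, an isomorphism. The map depends continuously on $k_1\in L^1$ in the operator norm. For $k_1\in C^1$ it differs from that isomorphism by an operator with kernel $O(1/(1+|\lambda|))$, which is Hilbert–Schmidt. Hence the range $\mathcal R$ is closed and has finite codimension $r$.

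Fix a point $z$ such that $M_1(z)\ne0$ and $G_0(z)=1$ for some $G_0\in\mathcal R$. Suppose $\widehat\phi(z)=0$. Then the equation $-i\psi'-z\psi=\phi$ has a solution with $\int\psi\,d\nu=0$. If $-iw'-\lambda w=\phi$, then $(w-\psi)/(\lambda-z)$ solves the same equation with right side $\psi$. Therefore $\widehat\psi=\widehat\phi/(\lambda-z)$.

It follows that
$$G\mapsto\frac{G-G(z)G_0}{\lambda-z}$$
induces an operator on $PW/\mathcal R$. This operator is invertible, because the displayed map has dense range in $PW$. Let $\chi$ be its characteristic polynomial. Then
$$\Pi_0(\lambda)=(\lambda-z)^r\chi\bigl(1/(\lambda-z)\bigr)$$
has degree $r$.

By the Cayley–Hamilton theorem, $\Pi_0G/(\lambda-z)^r\in\mathcal R$ for every $G\in PW$ vanishing to order $r$ at $z$. Every function in $PW$ divisible by $\Pi_0$ has this form. ∎

**Proposition 5.2.** *Let the conditions be totally degenerate, and let $N\ge1$ be an integer. Then $d(L)\ge N$ in each of the following cases.*

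*(i) There are $G_1,G_2\in PW$ such that $G_1G_2/\Delta$ has finitely many poles and is not $O(|\lambda|^{N-3})$ at infinity.*

*(ii) $\Delta$ has maximal type, and $\Delta F\in\mathcal B_s$ for some entire $F\not\equiv0$ and some $s>N-1$.*

*Proof.* (i) Choose a polynomial $\Pi$ dividing $G_1$ with $\deg\Pi=\deg\Pi_0$. By Lemma 5.1 we can take $\widehat\phi=G_1\Pi_0/\Pi$ and $\widetilde\gamma=G_2$. It remains to apply (5.1) and Lemma 2.1.

(ii) The function $F$ has zero type, so $\Delta F$ has maximal type. Apply Proposition 4.2 with $\beta_1=0$ and $\beta_2=2N-4$ to get $\Delta F=G_1G_2$. Let $z_0$ be a zero of $G_2$. The functions $G_1$ and $\lambda^{N-1}G_2/(\lambda-z_0)$ lie in $PW$. Their product divided by $\Delta$ is $\lambda^{N-1}F/(\lambda-z_0)$, so part (i) applies. ∎

*Proof of Theorem 1.3.* Part (i), the upper bound in (ii), and sufficiency in (iii) follow from Propositions 3.3 and 3.4. For the remaining assertions we may assume that the conditions are totally degenerate.

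Let $\delta(L)\ge N+2$ with $N\ge1$. Some nonzero element of $\mathcal E$ vanishes to order $N+1$ at the origin. Dividing it by $\lambda^{N+1}$ gives an $F$ with $\Delta F\in\mathcal B_N$. Proposition 5.2(ii) yields $d(L)\ge N$, which proves (ii).

Finally, let $0\ne F\in\mathcal E$ and $r=\deg\Pi_0$. Let $\Pi$ be a polynomial of degree $r+1$ dividing $\Delta$. Then $\Delta F/\Pi\in\mathcal B_r$. Write this function as in Lemma 4.3, and take $\widehat\phi_j=\Pi_0E_j$ and $\widetilde\gamma_j=H_j$ for $j=1,2$.

Adding the two identities (5.1), we obtain a pair $f,g$ for $A\oplus A$ with $\langle f,g\rangle=0$ and $\varphi_{f,g}=F\Pi_0/\Pi$. This function is not $O(|\lambda|^{-2})$. By Lemma 2.1, $d(L\oplus L)\ge1$. ∎

## 6. Explicit results for totally degenerate BVP

*Proof of Theorem 1.4.* For conditions (1.4) we have $\Delta=\alpha_1^2\Phi_{12}(1,\lambda)+\alpha_2^2\Phi_{21}(1,\lambda)$. Let $Q\in W_1^n$.

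By [12, Theorem 3.1], system (1.1) has a matrix solution $Y$ with two properties. First, $Y(0,\lambda)=I+O(1/\lambda)$ is a polynomial in $1/\lambda$. Second, the entries of $Y(1,\lambda)$ have the form
$$e^{\mp i\lambda}\Bigl(p(1/\lambda)+\lambda^{-n}\int_0^1u(t)e^{\pm2i\lambda t}dt\Bigr),$$
with a polynomial $p$ and $u\in L^1$. By the Riemann–Lebesgue lemma,
$$\Delta(\lambda)=e^{-i\lambda}p_+(1/\lambda)+e^{i\lambda}p_-(1/\lambda)+o\bigl(|\lambda|^{-n}e^{|\operatorname{Im}\lambda|}\bigr)\tag{6.1}$$
uniformly as $\lambda\to\infty$. Here $p_\pm$ are polynomials of degree at most $n$.

By [12, Theorem 4.1], the order $k_\pm$ of the zero of $p_\pm$ at the origin is the least $j$ with $c_j^\pm\ne0$. Moreover,
$$c_j^+=-iP^{(j-1)}(0),\qquad c_j^-=-iP^{(j-1)}(1),\qquad1\le j\le\min(m+1,n).$$
For $\alpha_1\alpha_2\ne0$ this is shown in the proof of [12, Theorem 7.5]. For $\alpha_1\alpha_2=0$ it follows from [12, Lemma 6.2].

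Hence, if $m<n$, then $k:=\min(k_+,k_-)=m+1$. By (6.1), $|\Delta|\asymp|\lambda|^{-k}$ near infinity on a sufficiently high horizontal line. Since $L$ is complete, Proposition 3.4 shows that $\mathcal E$ consists of the polynomials of degree less than $k$. So $d(L)\le k$.

**(ii)** If $m$ is finite, then $\Delta\in\mathcal B_{m-1/2}$. If $m=\infty$, then $\Delta\in\mathcal B_s$ for all $s$. In both cases Proposition 5.2(ii) gives $d(L)\ge m$.

**(i)** Now $k_+,k_-\le n$. The remainder in (6.1) is then negligible compared with the sum of the moduli of the two leading terms. By Rouché's theorem, the large zeros of $\Delta$ are simple and form two sequences $\lambda_j$, $j\to\pm\infty$, with $\lambda_{j+1}-\lambda_j\to\pi$.

Group all but $\ell$ of the zeros into consecutive quadruples $(a_j,b_j,c_j,d_j)$. We can choose $\ell$ so that $k+\ell=2N$ is even. Write $\Delta=\Pi G$, where the polynomial $\Pi$ contains the $\ell$ remaining zeros, and put
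$$\Omega(z)=\prod_j\frac{(1-z/a_j)(1-z/d_j)}{(1-z/b_j)(1-z/c_j)}.$$
The numbers $\varepsilon_j=a_j+d_j-b_j-c_j$ tend to zero. Outside small discs of fixed radius around the zeros,
$$\bigl|\log|\Omega(z)|\bigr|\le C+C\sum_j\frac{|\varepsilon_j||z|}{|a_j||z-a_j|}=o(\log|z|).\tag{6.2}$$
Put $G_1=\sqrt{G\Omega}$ and $G_2=G/G_1$. By (6.1), (6.2) and the maximum principle, these entire functions satisfy
$$|G_j(z)|\le C(1+|z|)^{-N+1/4}e^{|\operatorname{Im}z|/2}.$$
So $\lambda^{N-1}G_j\in PW$. The product of these two functions divided by $\Delta$ is $\lambda^{2N-2}/\Pi\asymp\lambda^{k-2}$. Proposition 5.2(i) gives $d(L)\ge k=m+1$. ∎

In the next two examples the conditions are $y_1(0)=y_1(1)=0$, and $Q_{12}=q$, $Q_{21}=0$. Then
$$\Delta(\lambda)=i\int_0^1q(x)e^{i\lambda(2x-1)}dx.$$
If $q>0$ on $(0,1)$, this function has maximal type.

**Example 6.1.** Let $q(x)=x^{-1}\log^{-2}(2/x)$. Split the integral at $x=1/|\lambda|$ and integrate by parts in the second piece. This gives $|\Delta(\lambda)|\sim1/\log|\lambda|$ on the real axis.

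Hence any $F\in\mathcal E$ is a polynomial with $\int^\infty|F(x)|(x\log x)^{-1}dx<\infty$, so $F=0$. By Proposition 3.3, this totally degenerate operator is complete and admits spectral synthesis.

**Example 6.2.** Let $q(x)=\exp\bigl(-1/(x(1-x))\bigr)$. We check that $L$ is complete. The second column of $\Phi$ is
$$u(x,\lambda)=\operatorname{col}\Bigl(i\int_0^xq(t)e^{i\lambda(2t-x)}dt,\ e^{i\lambda x}\Bigr).$$
If $g=(g_1,g_2)$ annihilates all root vectors, then $F=\langle u,g\rangle/\Delta$ is entire of zero type. Since $|\Delta(iy)|=e^{y-o(y)}$, we have
$$F(iy)=\int_0^1g_1(1-s)e^{-ys}ds+O(e^{-y+o(y)}),\qquad y\to+\infty.$$

Take the Laplace transform in $y$. On the left we get a function holomorphic off the origin and vanishing at infinity. On the right we get $\int_0^1g_1(1-s)(p+s)^{-1}ds$ plus a function holomorphic for $\operatorname{Re}p>-1$.

So this Cauchy integral has no jump across $(-1,0)$, and $g_1=0$. It follows that $F=0$, and then $g_2=0$. Thus $L$ is complete, and $d(L)=\infty$ by Theorem 1.4(ii).

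## 7. Spectral synthesis for the Sturm–Liouville operator

*Proof of Theorem 1.5.* Consider the matrix of coefficients at $y'(0),y'(1)$ in the boundary conditions. If its rank is 0 or 2, the conditions are Birkhoff regular. Then the root vectors form a basis with parentheses [21], and synthesis holds.

In the remaining case the conditions are $V_1(y)=V_2(y)=0$, where
$$V_1(y)=a_0y(0)+a_1y(1),\qquad V_2(y)=b_0y'(0)+b_1y'(1)+c_0y(0)+c_1y(1),$$
and the vectors $(a_0,a_1)$ and $(b_0,b_1)$ are nonzero. Adding a constant to $q$, we may assume that $S$ is invertible.

*Step 1: reduction to a Dirac operator.* We use the Darboux factorization. Choose a solution $\psi$ of $\psi''=q\psi$ that has no zeros on $[0,1]$ and satisfies $V_1(\psi)\ne0$. This is possible because the solutions having a zero form a $C^1$ curve in the projective line of all solutions.

Subtract a multiple of $V_1$ from $V_2$ so that $V_2(\psi)=0$. Put $\sigma=\psi'/\psi$. If $y'-\sigma y=iv$, then $V_2(y)=i\widetilde V_2(v)$, where
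$$\widetilde V_2(v)=b_0v(0)+b_1v(1)+\mathrm{const}\int_0^1\frac v\psi\,dx.$$
Define
$$\mathcal L(y,v)=\bigl(-i(v'+\sigma v),\,-i(y'-\sigma y)\bigr),\qquad V_1(y)=\widetilde V_2(v)=0.$$
In the variables $y_1=y-v$, $y_2=y+v$, this is an operator of the kind treated in Sections 2–5, with $Q_{12}=-i\sigma$ and $Q_{21}=i\sigma$. Also $\mathcal L^2=S\oplus\widetilde S$ for some operator $\widetilde S$.

Let $c(x,\lambda)$ and $s(x,\lambda)$ be the cosine and sine type solutions of the Sturm–Liouville equation. Put $\Delta_S=V_1(c)V_2(s)-V_1(s)V_2(c)$. Up to a nonzero constant, the determinants of $\mathcal L$ are
$$\Delta(\rho)=\Delta_S(\rho^2),\qquad\Delta_0(\rho)=a_0b_0+a_1b_1+(a_0b_1+a_1b_0)\cos\rho.$$
Thus $\Delta_0\equiv0$ exactly for conditions (1.5).

The inverse of $\mathcal L$ has the form $(f,h)\mapsto(T_1h,T_2f)$, with $S^{-1}=T_1T_2$ and $\widetilde S^{-1}=T_2T_1$. The operator $T_2$ has dense range and maps root vectors of $S$ to root vectors of $\widetilde S$. So $\mathcal L$ is complete.

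If $\mathfrak M$ is invariant for $S$, then $\mathfrak M\oplus\overline{T_2\mathfrak M}$ is invariant for $\mathcal L$. The first components of its root vectors lie in $\mathfrak M_0$. Therefore
$$d(S)\le d(\mathcal L)\le\delta(\mathcal L).\tag{7.1}$$
Together with Proposition 3.4, this proves (i).

*Step 2: factorization of the determinant.* For conditions (1.5) we have $\theta\Delta_S=s'(1,\lambda)-c(1,\lambda)-as(1,\lambda)$. The usual asymptotic formulas give
$$\theta\rho\,\Delta_S(\rho^2)=-a\sin\rho-\int_0^1q(t)\sin\rho(1-2t)\,dt+O\bigl(e^{|\operatorname{Im}\rho|}/|\rho|\bigr).\tag{7.2}$$
We claim that in cases (ii) and (iii), $\Delta=\Delta_1\Delta_2$ with even factors of type at most $1/2$, each having infinitely many zeros, and
$$\Delta_1\in L^2(\mathbb R),\qquad\Delta_2/(1+|x|)\in L^2(\mathbb R).$$

In case (iii) we may assume $p\le2$. By (7.2) and the Hausdorff–Young inequality, $\Delta\in\mathcal B_s$ for $0<s<1-1/p$. The claim follows from Proposition 4.2 with $\beta_1=0$ and $\beta_2=-2$.

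In case (ii), (7.2) gives $|\Delta|\asymp1/|\rho|$ near infinity on a non-real horizontal line. Hence $\delta(\mathcal L)=1$, and $d(S)\le1$ by (7.1).

By Rouché's theorem, the zeros of $\Delta$ are $\pm\rho_n$, $n\ge1$, with $\rho_n=\pi n+o(1)$. Let $\Delta_1$ and $\Delta_2$ be the products of $1-\rho^2/\rho_n^2$ over even and odd $n$ respectively, with the constant $\Delta(0)$ included in $\Delta_1$. Compare them with $\rho^{-1}\sin(\rho/2)$ and $\cos(\rho/2)$. As in (6.2), the ratios have modulus $|\rho|^{o(1)}$ outside a horizontal strip. This proves the claim.

*Step 3: the invariant subspace.* The involution $\Sigma(y,v)=(y,-v)$ anticommutes with $\mathcal L$. In the model of Lemma 2.2 it acts as $(w_1,w_2)(t)\mapsto(w_2,w_1)(-t)$, as one checks on exponentials.

The point parts of the boundary conditions are (1.4) with $(\alpha_1,\alpha_2)=(1,-\theta)$. So in Section 5 we may use the coordinates $W_1=w_1-\theta w_2$ and $W_2=w_1+\theta w_2$. In these coordinates
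$$\Sigma W(t)=\bigl(-\theta W_1(-t),\ \theta W_2(-t)\bigr).$$

Let $\rho_0$ be a zero of $\Delta_2$. The even function $\Delta_1$ and the odd function $\rho\Delta_2/(\rho^2-\rho_0^2)$ lie in $PW$. Name them $G_1$ and $G_2$ in such a way that $G_2(-\rho)=\theta G_2(\rho)$.

Multiply $G_1$ by $\Pi_0(\rho)\Pi_0(-\rho)/\Pi(\rho^2)$, where $\Pi(\rho^2)$ divides $G_1$ and has the same degree as the numerator. This makes $G_1$ divisible by $\Pi_0$ and keeps its parity. Take $f$ and $g$ in (5.1) with $\widehat\phi=G_1$ and $\widetilde\gamma=G_2$. Then $\varphi=\varphi_{f,g}$ is an odd rational function with $\varphi(\rho)\asymp1/\rho$ at infinity, and $g\circ\Sigma=g$.

We have $\varphi_{\Sigma f,g}(\rho)=-\varphi(-\rho)=\varphi(\rho)$. So we may replace $f$ by $(f+\Sigma f)/2$. In the original variables this vector is $(f^0,0)$, and $g$ depends only on the first component. Consequently
$$\langle f^0,g\rangle=0,\qquad\langle(S-\rho^2)^{-1}f^0,g\rangle=\frac{\varphi(\rho)}\rho\asymp\rho^{-2}.$$
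Lemma 2.1, applied to $S$ with $N=1$, gives $d(S)\ge1$. This proves (ii) and (iii). ∎
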